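\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\title{\large{\textbf{THE SLAB DICHOTOMY AND NONCOLLAPSING FOR FLOWS BY ARBITRARY POWERS OF CURVATURE}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for all $n\ge1$ and all $\alpha>0$, a nonstationary convex ancient solution of the flow by $H^\alpha$ in $\R^{n+1}$ sweeps out either the whole space or a slab, and that slabs occur precisely when $\alpha>\frac12$. The same holds for powers of a large class of nonlinear speeds. For $\alpha>\frac12$, a closed strictly convex or translating solution sweeps out the whole space if and only if it is noncollapsed. For $\alpha>1$, every closed strictly convex ancient solution is noncollapsed. When $\alpha\le1$ the dichotomy only requires the speed to be comparable to $H^\alpha$, and this fails for every $\alpha>1$.
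\end{abstract}

\section{Introduction}

A theorem of X.-J. Wang \cite{Wan11} says that a nonstationary convex ancient solution of the mean curvature flow either sweeps out all of space or is confined to a slab. Brendle and Naff \cite{BN} and Bourni, Langford, and Lynch \cite{BLL23} showed that the solutions of the first kind are exactly the noncollapsed ones. This paper settles the question of which regions are swept out when the speed is an arbitrary power of the mean curvature.

We allow more general speeds. Call a function $f$ of the principal curvatures \textit{admissible} if it is smooth, symmetric, homogeneous of degree one, positive, and nondecreasing in each variable on $[0,\infty)^n\setminus\{0\}$. We set $f(0)=0$. Examples are $H$ and $|A|$. No concavity is assumed. Given closed convex sets $K_t\subset\R^{n+1}$, $t\le0$, whose boundaries move inward with speed $f^\alpha$, the \textit{swept region} $\Omega$ is the interior of $\bigcup_tK_t$. The sets $K_t$ need not be compact, and their curvature need not be bounded. Our main result is the following.

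\begin{theorem}\label{main}
Let $n\ge1$, let $\alpha>0$, and let $f$ be admissible. For every nonstationary convex ancient solution of the flow by $f^\alpha$, the swept region is either $\R^{n+1}$ or a slab. It is $\R^{n+1}$ if $\alpha\le\frac12$, and also if $\alpha>1$ and $H>0$ everywhere.
\end{theorem}

Slabs do occur for every $\alpha>\frac12$. We say that a solution is \textit{$\kappa$-noncollapsed} if $H>0$ and every point of $\partial K_t$ lies on the boundary of a ball of radius $\kappa/H$ contained in $K_t$. The \textit{track} of the solution is $\K=\{(x,t):x\in K_t\}$.

\begin{theorem}\label{noncollapsing}
Let $\alpha>\frac12$ and let $f$ be admissible. There is a constant $\kappa(n,\alpha,f)>0$ such that, for a convex ancient solution of the flow by $f^\alpha$ with convex track, the following are equivalent:
\begin{enumerate}
\item[(1)] the swept region is $\R^{n+1}$;
\item[(2)] the solution is $\kappa'$-noncollapsed for some $\kappa'>0$;
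\item[(3)] the solution is $\kappa(n,\alpha,f)$-noncollapsed.
\end{enumerate}
\end{theorem}

The equivalence is false for every $\alpha\le\frac12$. Convexity of the track means that the arrival time is concave. It holds for convex translators, and it follows from the Harnack inequality of Andrews \cite{And94} in the setting of the next corollary. We do not prove that it holds for all noncompact solutions, and it is not assumed in Theorem \ref{main}.

\begin{corollary}\label{closed}
Let $\alpha>1$, and let $f$ be admissible and inverse-concave, for instance $f=H$. Every closed ancient solution of the flow by $f^\alpha$ with positive principal curvatures is $\kappa(n,\alpha,f)$-noncollapsed.
\end{corollary}

So the ancient pancakes that exist in degree one \cite{Wan11, RL} have no strictly convex counterpart in higher degree. On the other hand, there are non-homothetic solutions in higher degree, such as those of Risa and Sinestrari \cite{RS}.

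For $\alpha\le1$ the dichotomy does not need an equation. In particular, it holds for anisotropic flows.

\begin{theorem}\label{robust}
Let $0<\alpha\le1$. A nonstationary convex ancient flow whose speed $V$ satisfies $\Lambda^{-1}H^\alpha\le V\le\Lambda H^\alpha$ sweeps out $\R^{n+1}$ or a slab, and sweeps out $\R^{n+1}$ if $\alpha\le\frac12$. For every $\alpha>1$ there is a nonstationary flow satisfying such bounds that sweeps out a half-space.
\end{theorem}

Let us describe the earlier work. For $\alpha\ne1$, Chen \cite{Che} adapted Wang's method to powers $\alpha>\frac12$. He obtained the dichotomy for closed curves in the plane, and remarked that some of his estimates extend to higher dimensions. Curves in a strip were constructed and classified for a range of powers in \cite{BCN}. The regions swept out by closed solutions of the Gauss curvature flow were found in \cite{GCF}. Very recently, Sheng and Zhu \cite{SZ} studied swept regions and interior noncollapsing for elliptic speeds of degree one. In particular, they showed that local thinness forces a slab whenever the speed is comparable to $H$. We therefore claim no novelty for $\alpha=1$. To our knowledge, the results above are new for all $\alpha\ne1$ when $n\ge2$.

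The proof has two steps. First we show that, for $\alpha>\frac12$, a solution which is thin and wide at one time sweeps out a slab. The scheme is Wang's: the edge of a thin plate moves quickly and its faces move slowly, so the thickness changes by a summable amount over dyadic time intervals. Barrier versions of this scheme appear in \cite{BLL23, SZ}.

The second step is to rule out all other regions, such as half-spaces, and here the power matters. For $\alpha\le1$ we use a quantitative strong maximum principle. At $\alpha=\frac12$ it leads to a harmonic series, which only just diverges. For $\alpha>1$ there is no strong maximum principle, since flat sides can persist \cite{AMZ13}, and Theorem \ref{robust} shows that the symmetry of the equation has to be used. We combine a curvature estimate with a localized Alexandrov reflection to show that a boundary point cannot stay at rest while the solution vanishes around it. Reflection for curvature flows goes back to Chow and Gulliver \cite{CG96}. It was used to keep a distinguished point away from the boundary of a convex body in \cite{BMS11}.

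Section 2 contains definitions, comparison lemmas, and the curvature estimate. Section 3 treats thin plates. Sections 4 and 5 determine the swept region for $\alpha\le1$ and for $\alpha>1$. Section 6 proves noncollapsing. The examples showing sharpness are in the Appendix.

\section{Preliminaries}

Put $N=n+1$ and write $x=(x',x_N)\in\R^n\times\R$. We call $e_N$ vertical. Balls $B_r\subset\R^N$ and discs $B'_r\subset\R^n$ are closed, and are centered at the origin unless a center is given. We write $\nu$ for the outward normal of $\partial K_t$, $A$ for its second fundamental form, $V$ for its inward normal speed, and $P_t\subset\R^n$ for the vertical projection of $K_t$.

\begin{definition}
A \textit{convex ancient flow} is a family $\{K_t\}_{t\le0}$ of closed convex sets with nonempty interior and nonempty boundary, whose track $\K$ is closed and locally of the form $\{\varphi\le0\}$, where $\varphi\in C^2$ and the spatial gradient $D\varphi$ is nonzero on $\{\varphi=0\}$. It satisfies $(\ast)$ if
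\[
\Lambda^{-1}H^\alpha\le V\le\Lambda H^\alpha
\]
for a constant $\Lambda\ge1$. It is an \textit{$f^\alpha$-flow} if $V=f^\alpha$ and the boundary of the track is smooth wherever $H>0$.
\end{definition}

We ask for only $C^2$ regularity where $H=0$ so as to allow flat sides. An admissible $f$ is Lipschitz and comparable to $H$, so every $f^\alpha$-flow satisfies $(\ast)$. Both notions are invariant under rigid motions and under the rescaling $K_t\mapsto r^{-1}K_{t_0+r^{1+\alpha}t}$. Unless stated otherwise, constants $c,C>0$ depend only on $n,\alpha,\Lambda$, and on $f$ where relevant.

Since $V\ge0$, we have $K_t\subset K_s$ for $s<t$. If $K_0$ contains a hyperplane, then every $K_t$ is a slab or a half-space, so $H\equiv0$ and the flow is stationary. If the top of $K_t$ has finite height over one interior point of $P_t$, then it is the graph of a concave $C^2$ function $g$ over the interior of $P_t$, and
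\begin{equation}\label{graph}
-g_t=V\sqrt{1+|Dg|^2},\qquad H\le-\Delta g .
\end{equation}

\begin{lemma}\label{touch}
Let $\varphi$ be $C^2$ near $(x,t)$, with $\varphi(x,t)=0$ and $D\varphi(x,t)\ne0$.
\begin{enumerate}
\item[(1)] Suppose that $x\in K_t$, and that $\varphi\le0$ on $\K$ near $(x,t)$ at times up to $t$. Then $x\in\partial K_t$ and $\nu=D\varphi/|D\varphi|$. Moreover $\varphi_t\ge V|D\varphi|$, and $|D\varphi|A\ge D^2\varphi$ on the tangent space.
\item[(2)] Suppose that $x\in\partial K_t$, and that $\{\varphi\le0\}\subset\K$ near $(x,t)$ at times up to $t$. Then $\nu=D\varphi/|D\varphi|$ and both inequalities are reversed.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $\varphi$ to the moving hypersurface has a local maximum in case (1), and a local minimum in case (2), among times up to $t$. Its time derivative is $\varphi_t-V|D\varphi|$ and its Hessian is $D^2\varphi-|D\varphi|A$.
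\end{proof}

By convexity, $H\ge A(e,e)/|e|^2$ for every nonzero tangent vector $e$. So in case (1) it is enough to test $D^2\varphi$ in a single direction. Applying case (2) to shrinking spheres gives
\begin{equation}\label{balls}
B_r(y)\subset K_s\quad\Longrightarrow\quad B_\rho(y)\subset K_t,\qquad \rho^{1+\alpha}=r^{1+\alpha}-C_0(t-s),
\end{equation}
for $t\ge s$ as long as $\rho>0$, where $C_0=(1+\alpha)\Lambda n^\alpha$.

Limits of closed convex sets are taken in the local Hausdorff topology. Sequences meeting a fixed ball subconverge. A compact subset of the interior of the limit is contained in all but finitely many terms, so \eqref{balls} passes to limits. The \textit{recession cone} of a closed convex set $K\ni0$ is $\lim_{r\to\infty}r^{-1}K$, the union of the rays from the origin in $K$.

The next lemma is a local form of Tso's estimate \cite{Tso85}; compare \cite[Proposition 5.1]{BH17} and \cite{BLL23}.

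\begin{lemma}\label{curvature}
Let $K_t$ be an $f^\alpha$-flow and let $L\ge1$. Suppose that $B_r(y)\subset K_t$ and $x\in\partial K_t\cap B_{Lr}(y)$. Then $H(x,t)\le C(L)/r$, and $x$ lies on the boundary of a ball of radius $c(L)r$ contained in $K_t$.
\end{lemma}
\begin{proof}
Assume $y=0$, $r=1$, and $t=0$. Then $w=\langle x,\nu\rangle\ge1$ at all times $s\le0$. Let $\eta=1+s-|x|^2/(2L)^2$, and consider a positive maximum of $\eta^\alpha V/(w-\frac12)$ on the compact part of the flow where $\eta\ge0$. Near this point $H>0$. Put $a^{ij}=\partial V/\partial A_{ij}$, $\mathcal D=\partial_s-a^{ij}\nabla_i\nabla_j$, and $Q=a^{ij}(A^2)_{ij}$. We have
\[
\mathcal DV=QV,\qquad \mathcal Dw=Qw-(1+\alpha)V,\qquad \mathcal D|x|^2=2(\alpha-1)Vw-2\operatorname{tr}a .
\]
Also $0\le a\le CH^{\alpha-1}$ and $a^{ij}A_{ij}=\alpha V$, so $Q\ge cH^{1+\alpha}$ by the Cauchy--Schwarz inequality. Applying $\mathcal D$ to the logarithm of our function gives
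\[
\frac{Q}{2w-1}\le\frac{(1+\alpha)V}{w-\frac12}+|\nabla\log V|_a^2-|\nabla\log(w-\tfrac12)|_a^2+\alpha\frac{\mathcal D\eta}{\eta}+\alpha\frac{|\nabla\eta|_a^2}{\eta^2}.
\]
At the maximum, $\nabla\log V=\nabla\log(w-\frac12)-\alpha\nabla\log\eta$. Since $w\le2L$ and $|\nabla w|\le2LH$, we obtain
\[
H^{1+\alpha}\le C(L)\big(H^\alpha\eta^{-1}+H^{\alpha-1}\eta^{-2}+\eta^{-1}\big).
\]
As $\eta\le1$, this forces $H\eta\le C(L)$. So the maximum is bounded, which proves the first claim.

For the second claim, rotate so that $x=he_N$ with $1\le h\le L$. Over the open unit disc, the top of $K_0$ is the graph of a concave function $g\ge0$ with $g(0)=h$. Hence $g\le2L$, and $|Dg|\le4L$ on $B'_{1/2}$. The first claim, applied with $3L$, bounds $D^2g$ on $B'_{1/2}$. The region $\{|x'|\le\frac12,\ 0\le x_N\le g\}\subset K_0$ therefore contains the required ball.
\end{proof}

\section{Thin Plates}

In this section the flow is only assumed to satisfy $(\ast)$. We first show that the edge of a plate of thickness $W$ moves with speed at least $cW^{-\alpha}$.

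\begin{lemma}\label{edge}
Let $C_1=6\Lambda\,32^\alpha$, let $a\in\R^n$ with $|a|\le1$, and let $0<W\le R$. Suppose that
\[
K_s\cap\{|x'|\le8R\}\subset\{|x_N-a\cdot x'|\le W\}
\]
and that $0\in K_t$ for some $t\ge s+C_1RW^\alpha$. Then $B'_R$ lies in the interior of $P_s$.
\end{lemma}
\begin{proof}
Otherwise $P_s\subset\{x'\cdot u\le R\}$ for a unit vector $u$. Put $z=x_N-a\cdot x'$ and $v=(32W)^{-\alpha}/(2\Lambda)$, so that $3R/v=C_1RW^\alpha$. Consider
\[
\varphi(x,\tau)=v(\tau-s)-|x'-3Ru|+z^2/W
\]
on the compact part of $\K$ where $|x'-3Ru|\le5R$ and $s\le\tau\le s+3R/v$. On this set $|x'-3Ru|\ge2R$ and $|z|\le W$. Thus $\varphi<0$ when $\tau=s$ and when $|x'-3Ru|=5R$. But $\varphi(0,s+3R/v)=0$, so Lemma \ref{touch}(1) applies at a first zero of $\varphi$.

At that point let $\omega$ be the unit vector in the direction of $x'-3Ru$, and let $\xi=(\omega,a\cdot\omega)$. Then $d\varphi(\xi)=-1$, and $2^{-1/2}\le|D\varphi|\le4$. The vector $e=e_N+(2z/W)\xi$ is tangent, $|e|\le4$, and $D^2\varphi(e,e)=2/W$. Hence $H\ge1/(32W)$, and
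\[
v=\varphi_\tau\ge V|D\varphi|\ge\frac{(32W)^{-\alpha}}{\sqrt2\,\Lambda}>v,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{plate}
If $\alpha>\frac12$, there exists $\varepsilon>0$ with the following property. Suppose that, for some $t$ and $R>0$, we have $0\in K_t$, $B'_R\subset P_t$, and $K_t\cap\{|x'|\le R\}\subset\{|x_N|\le\varepsilon R\}$. Then $\Omega$ is a slab.
\end{proposition}
\begin{proof}
Assume $t=0$ and $R=1$. For $t\le0$, let $[-b^-(t),b^+(t)]$ be the intersection of $K_t$ with the vertical axis, and put $b=b^++b^-$. Then $b(0)\le2\varepsilon$. Let $I=[-T,0]$ be an interval on which $b\le4\varepsilon$, and put $W=40\varepsilon$. We will show that $b\le3\varepsilon$ on $I$.

\textit{Step 1: The plate is wide.} For $t\in I$, let $R(t)\in[1,\infty]$ be the supremum of the radii of discs about the origin in $P_t$. The supporting planes at the two ends of the chord give
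\[
K_t\subset\{-b^-+a^-\cdot x'\le x_N\le b^++a\cdot x'\}
\]
for some $a=a(t)$ and $a^-=a^-(t)$. Since $K_0\subset K_t$, we have $|a|\le5\varepsilon$. The upper plane lies above the lower one over $P_t$, so $|a-a^-|\le4\varepsilon/R(t)$. Therefore
\begin{equation}\label{thin}
K_t\cap\{|x'|\le8R(t)\}\subset\{|x_N-a(t)\cdot x'|\le W\}.
\end{equation}
If $R(t)$ is finite, then $B'_{R(t)}$ is not in the interior of $P_t$. Since $0\in K_0$, Lemma \ref{edge} gives
\begin{equation}\label{wide}
R(t)\ge\max\{1,\ |t|/(C_1W^\alpha)\}.
\end{equation}

\textit{Step 2: The faces are slow.} Let $t_k=-(2^k-1)C_1W^\alpha$ for $k\ge0$, and fix $s\in[t_{k+1},t_k]\cap I$. Put $R=2^{k-2}$. By \eqref{wide}, $R\le R(t_k)/2$. Also $t_k-s\le4C_1RW^\alpha$. Define
\[
\theta=\frac WR,\qquad\beta=\min\Big\{\frac12,\frac{2\alpha-1}{1+\alpha}\Big\},\qquad\sigma=\theta^\beta,\qquad m=3\Lambda\Big(\frac{4nW}{\sigma R^2}\Big)^\alpha .
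\]
For $\varepsilon$ small, $\theta\le\frac1{16}$. On $B'_R\times[s,t_k]$, let $g$ be the height of the top of $K_\tau$, and put $\tilde g=g-a(t_k)\cdot x'$. By \eqref{thin} and nestedness, $\tilde g\ge-W$. Concavity then gives $\tilde g(x',s)\ge b^+(s)-2W|x'|/R$. Hence
\[
\psi=b^+(s)-W\sigma-\frac{2W|x'|^2}{\sigma R^2}-m(\tau-s)
\]
is strictly below $\tilde g$ when $\tau=s$ and when $|x'|=R$. At a first touching point we would have $|Dg|\le1+4\theta/\sigma\le2$ and $-\Delta g\le4nW/(\sigma R^2)$, while $-g_\tau\ge m$. This contradicts \eqref{graph} and $(\ast)$. So $\psi<\tilde g$ throughout, and
\[
b^+(s)-b^+(t_k)\le W\sigma+m(t_k-s)\le W\sigma+CW\theta^{2\alpha-1}\sigma^{-\alpha}\le CW(2^{-k}W)^\beta .
\]
The same bound holds for $b^-$. Summing over $k$ gives $b\le2\varepsilon+CW^{1+\beta}\le3\varepsilon$ on $I$, if $\varepsilon$ is small.

\textit{Step 3: Conclusion.} The set of $T\ge0$ with $b\le3\varepsilon$ on $[-T,0]$ is closed, because interior points of $K_t$ remain interior for a short time. It is open by the above and the closedness of $\K$. So $b\le3\varepsilon$ for all time. By \eqref{wide}, the convex set $\Omega$ projects onto $\R^n$, and it has a bounded vertical chord. Its top and bottom are thus the graphs of a concave and a convex function on $\R^n$, the first lying above the second. Two such functions are affine with the same slope, so $\Omega$ is a slab.
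\end{proof}

\begin{corollary}\label{thick}
Suppose $\alpha>\frac12$ and $\Omega$ is not a slab. If $x\in K_t$ and $r>0$, then $K_{t-r^{1+\alpha}}\cap B_r(x)$ contains a ball of radius $cr$.
\end{corollary}
\begin{proof}
Assume $x=0$, $t=0$, and $r=1$. If the inradius of $K_{-1}\cap B_1$ is small, then by John's theorem this set lies, after a rotation, in $\{|x_N|\le W\}$ with $W$ small. By convexity, so does $K_{-1}\cap\{|x'|\le\frac12\}$. Lemma \ref{edge} gives $B'_{1/16}\subset P_{-1}$, and Proposition \ref{plate} then shows that $\Omega$ is a slab.
\end{proof}

For $\alpha>1$ the faces of a plate do not move at all at early times. The barrier below is the analogue of the waiting-time solution of the porous medium equation \cite{ACK83}.

\begin{proposition}\label{flat}
If $\alpha>1$ and $\Omega$ is a slab, then $H$ vanishes somewhere.
\end{proposition}
\begin{proof}
Let $\Omega=\{-W<x_N<0\}$, with the vertical axis meeting the interior of $K_0$. In this proof, constants may depend on $W$. By Lemma \ref{edge}, $P_t\supset B'_{c|t|}$ for very negative $t$. Over this disc, let $d=-g\in[0,W]$ be the depth of the top of $K_t$. Then $d$ is convex, and $d(0,t)\to0$ as $t\to-\infty$. On $B'_{c|t|/2}$ we have $|Dd|\le C/|t|\le1$, so $d_t\le\sqrt2\Lambda(\Delta d)^\alpha$ there.

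Put $p=2\alpha/(\alpha-1)$, so that $(p-2)\alpha=p$. For $k>0$ small, the function
\[
\psi=k|x'|^p(T-t)^{-1/(\alpha-1)}
\]
satisfies $\psi_t\ge\sqrt2\Lambda(\Delta\psi)^\alpha$ for $t<T$. The set $U_t=\{\psi(\cdot,t)\le W\}$ is a disc of radius $C(T-t)^{1/(2\alpha)}$. Fix $T$ so negative that $U_t\subset B'_{c|t|/2}$ for all $t<T$. The gradient bound shows that $\sup_{U_t}d\to0$ as $t\to-\infty$.

For any $\epsilon>0$, the strict supersolution $\psi+\epsilon(1+e^{t-T})$ therefore exceeds $d$ on $U_t$ for very negative $t$. It also exceeds $d$ on $\partial U_t$ at all times. Hence it exceeds $d$ on $U_t$ for all $t<T$. Letting $\epsilon\to0$ gives $d(0,t)=0$ for $t<T$. So $V=0$, and hence $H=0$, at these points.
\end{proof}

\section{The Swept Region: Powers at Most One}

In this section $0<\alpha\le1$ and the flow satisfies $(\ast)$. We begin with a quantitative strong maximum principle.

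\begin{lemma}\label{drop}
Given $\vartheta\in(0,1]$, there exists $\delta(\vartheta)\in(0,1)$ with the following property. Suppose that $0<h\le R$ and
\[
K_s\cap\{x_N\ge-h\}\subset\{x_N\le0,\ x_1\le R\}.
\]
If $t\ge s+\vartheta h^{1-\alpha}R^{2\alpha}$, then $K_t$ meets the vertical axis only below height $-\delta h$.
\end{lemma}
\begin{proof}
Put $T=\vartheta h^{1-\alpha}R^{2\alpha}$ and $\mu=10\Lambda/\vartheta$. Let $\gamma>0$ satisfy $\gamma\mu e^{2\mu}\le1$. Define
\[
\varrho=\frac{|x'-2Re_1|}{R},\qquad E=\exp\Big(\mu\Big(\frac{3(\tau-s)}{T}-\varrho\Big)\Big),\qquad\varphi=x_N+\gamma h(E-1).
\]
We work on the compact part of $\K$ where $x_N\ge-h$, $\varrho\le4$, and $s\le\tau\le s+T$. On this set $\varrho\ge1$ and $E\le e^{2\mu}$. So $\varphi<0$ when $\tau=s$, when $\varrho=4$, and when $x_N=-h$.

Suppose $\varphi$ has a first zero. There the horizontal gradient of $\varphi$ has length at most one. Testing Lemma \ref{touch}(1) on the tangent vector that projects to the radial direction gives $H\ge\gamma h\mu^2E/(3R^2)$. Since $V\le\varphi_\tau=3\mu\gamma hE/T$, we obtain
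\[
3\Lambda\mu\,\vartheta^{-1}(\gamma E)^{1-\alpha}\ge(\mu^2/3)^\alpha .
\]
For $\alpha=1$ this contradicts the choice of $\mu$. For $\alpha<1$ it fails once $\gamma$ is small. Thus $\varphi<0$ throughout. On the axis $\varrho=2$, so at time $s+T$ we get the claim with $\delta=\gamma(e^\mu-1)$.
\end{proof}

\begin{theorem}\label{small}
If $\alpha\le\frac12$ and the flow is not stationary, then $\Omega=\R^N$.
\end{theorem}
\begin{proof}
Suppose not. Fix an interior point $y$ of $K_0$, and put $d(t)=\dist(y,\partial K_t)$ and $d_0=d(0)$. Then $d$ is bounded. Since $K_0$ contains no hyperplane, there exists $\ell_0$ such that $K_0$ contains no flat $n$-disc of radius $\ell_0$ centered at $y$. In this proof, constants may depend on $d_0$.

Fix a very negative time $s$. Choose coordinates in which the origin is a point of $\partial K_s$ nearest to $y$ and $y=-d(s)e_N$. Then $K_s\subset\{x_N\le0\}$. Put $\xi=x_N+d(s)$.

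\textit{Step 1: If $\ell$ is large and $K_s$ contains the horizontal disc of radius $\ell$ about $y$, then $|s|\ge c\,\ell^{2\alpha}(\log\ell)^{\alpha-1}$.}

By convexity, $K_s\supset\{|x'|\le\ell/2,\ |\xi|\le d_0/2\}$. Put
\[
k=\frac{4\log\ell}{d_0},\qquad q=\cosh(k\xi),\qquad\varphi=\frac{4|x'|^2}{\ell^2}+\frac{q}{k\ell}.
\]
For large $\ell$ we have $\{\varphi\le1\}\subset K_s$. Consider a point where $\frac12\le\varphi\le1$. There $q\le k\ell$, and either $|x'|\ge\ell/4$ or $q\ge k\ell/4$. As $\ell D\varphi=(8x'/\ell,\sinh(k\xi))$, in both cases
\[
q/2\le\ell|D\varphi|\le5q .
\]
The component of $e_N$ tangent to the level set of $\varphi$ thus has length at most $8/q$. So the mean curvature $H_\varphi$ of the level set satisfies
\[
H_\varphi\le\frac{2\ell}{q}\Big(\frac{8n}{\ell^2}+\frac{kq}{\ell}\cdot\frac{64}{q^2}\Big)\le\frac{Ck}{q^2}.
\]
Since $\alpha\le\frac12$, it follows that
\[
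\Lambda|D\varphi|H_\varphi^\alpha\le Ck^\alpha q^{1-2\alpha}\ell^{-1}<C_2k^{1-\alpha}\ell^{-2\alpha}=:v
\]
for a constant $C_2$. By Lemma \ref{touch}(2), the set $\{\varphi\le\frac34-v(\tau-s)\}$ stays inside $K_\tau$ as long as $v(\tau-s)\le\frac14$. If $v|s|\le\frac14$, then $K_0\supset\{\varphi\le\frac12\}$. This set contains a disc of radius $\ell/4>\ell_0$ about $y$, which is impossible. This proves Step 1.

\textit{Step 2: The distance $d$ is unbounded.} Define $\ell$ by $\ell^{2\alpha}=M|s|(\log|s|)^{1-\alpha}$. By Step 1, if the constant $M$ is large, then for all sufficiently negative $s$ there is a point $p=(p',-d(s))\notin K_s$ with $|p'|\le\ell$.

The set $K_s$ contains the segment $\{0\}\times[-2d(s),0]$. So it misses the reflection of that segment through $p$, which is $\{2p'\}\times[-2d(s),0]$. In other words, the projection of $K_s\cap\{x_N\ge-2d(s)\}$ is a convex set omitting $2p'$. After a rotation, it lies in $\{x_1\le2\ell\}$.

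Apply Lemma \ref{drop} with $R=2\ell$, $h=d_0/\log|s|$, and $t=s/2$. Since $h^{1-\alpha}R^{2\alpha}=CM|s|$, we can take $\vartheta$ independent of $s$. We obtain
\[
d(s/2)\le d(s)-\frac{\delta d_0}{\log|s|}.
\]
The sum of these increments over $s=-2^j$ diverges, which contradicts the boundedness of $d$.
\end{proof}

\begin{lemma}\label{halfspace}
Let $\frac12<\alpha\le1$. Let $K^j_t$ be flows that satisfy $(\ast)$ with the same $\Lambda$ and do not sweep out slabs. Suppose that $0\in K_0^j$ and $K^j_{-1}\subset\{x_N\le\delta_j\}$ with $\delta_j\to0$. Then $K_0^j\to\{x_N\le0\}$.
\end{lemma}
\begin{proof}
Let $L$ be a subsequential limit of $K^j_{-1}$. Suppose that some point $(p',0)$ is not in $L$. Then there is $h>0$ such that $K^j_{-1}$ misses $\{p'\}\times[\delta_j-h,\delta_j]$ for large $j$. As in the previous proof, after a rotation and a vertical shift by $\delta_j$, Lemma \ref{drop} applies with $R=\max\{|p'|,h\}$, $s=-1$, and $t=0$. It gives $0<\delta_j-\delta h$ with $\delta$ independent of $j$, which is false for large $j$.

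So $L$ contains the plane $\{x_N=0\}$, and $L=\{-W\le x_N\le0\}$ for some $W\in[0,\infty]$. If $W<\infty$, then for large $j$ Proposition \ref{plate} applies to $K^j_{-1}$ with $R=(W+1)/\varepsilon$, contrary to our hypothesis. Hence $L$ is a half-space. Applying \eqref{balls} to large balls in $L$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
The case $\alpha\le\frac12$ is Theorem \ref{small}, and the example is in the Appendix. Let $\frac12<\alpha\le1$, and suppose that $\Omega$ is neither a slab nor $\R^N$. We may assume that $0\in K_0$ and $\Omega\subset\{x_N\le W\}$ for some $W$. Apply Lemma \ref{halfspace} to the flows $r^{-1}K_{r^{1+\alpha}t}$ with $r\to\infty$. It shows that the recession cone of $K_0$ is a half-space. So $K_0$ contains a hyperplane, and the flow is stationary.
\end{proof}

\section{The Swept Region: Powers Greater than One}

From now on we consider $f^\alpha$-flows. A \textit{limit family} is a collection of closed convex sets $L_t$, indexed by the rational $t\in[-1,0)$, such that $K^j_t\to L_t$ for each such $t$ and some sequence of $f^\alpha$-flows $K^j$. The following lemma replaces the strong maximum principle.

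\begin{lemma}\label{reflection}
Let $\alpha>1$. No limit family has all of the following properties:
\begin{enumerate}
\item[(a)] $0\in L_t\subset\{x_N\le0\}$ for every $t$;
\item[(b)] every $L_t$ has nonempty interior;
\item[(c)] the inradius of $L_t$ tends to zero as $t\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose there is such a family.

\textit{Step 1: Reduction to compact caps.} The recession cone of $L_t$ does not depend on $t$. It can only shrink as $t$ increases. For the converse, fix $t_1<0$ and a ball $B_r(y)\subset L_{t_1}$. If $s\le t_1$ and $\xi$ is a recession direction of $L_s$, then $B_r(y+\lambda\xi)\subset L_s$ for all $\lambda\ge0$. By \eqref{balls}, $\xi$ remains a recession direction for a further time $cr^{1+\alpha}$. Finitely many such steps reach $t_1$.

Let $E$ be the largest horizontal linear subspace in the recession cone. Among the limit families satisfying (a)--(c), choose one for which $\dim E$ is maximal. Suppose $\xi\notin E$ is a horizontal recession direction. The sets $L_t-i\xi$ increase with $i$, and by a diagonal argument their limits form a limit family. This family satisfies (a)--(c) and is invariant under $E+\R\xi$, contradicting maximality. So every horizontal recession direction lies in $E$.

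Write $x=y+z$ with $y\in E^\perp$ and $z\in E$. By what we have just shown, $|y|\le D_0$ on $L_{-1}\cap\{x_N\ge-1\}$ for some $D_0\geq 1$.

\textit{Step 2: Starting the reflection.} Apply Lemma \ref{curvature} to $K^j_{-1}$, pass to the limit, and use the invariance under $E$. This gives $r_0\in(0,1]$ such that every point of $\partial L_{-1}\cap\{x_N\ge-1\}$ belongs to a ball of radius $r_0$ contained in $L_{-1}$.

Put $h=r_0/4$. Let $e\in E^\perp$ be any unit vector with $D_0|e-e_N|\le h$, and let $\sigma$ be the reflection in the plane $\{x\cdot e=-h\}$. On $L_{-1}\cap\{x_N=-1\}$ we have $x\cdot e\le-\frac34$. By convexity, the cap $\Gamma=L_{-1}\cap\{x\cdot e\ge-h\}$ therefore lies in $\{x_N>-1\}$. It follows that $x\cdot e\le h$ on $L_{-1}$.

We claim that $\sigma\Gamma\subset L_{-1}$. Given $x\in\Gamma$, move in the direction $e$ to a boundary point $\bar x\in\Gamma$. The center of the ball of radius $r_0$ through $\bar x$ has $e$-coordinate at most $h-r_0<-h$. So this ball also contains $\sigma\bar x$. The point $\sigma x$ lies between $\bar x$ and $\sigma\bar x$, which proves the claim.

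\textit{Step 3: Propagating the reflection.} Fix a rational $t_1\in(-1,0)$. We will show that $\sigma(0)=-2he\in L_{t_1}$. Put $D_1=2(D_0+2)$ and $\gamma=1/(4D_1)$. Given $\epsilon>0$, choose $R$ with $\epsilon\gamma^2R^2>D_1$, and let
\[
\Gamma^j_t=K^j_t\cap\{x\cdot e\ge-h,\ |z|\le R\},\qquad\psi=\epsilon\,e^{M(t+1)}(1+\gamma^2|z|^2)
\]
for $-1\le t\le t_1$. The constant $M>0$ is chosen below. For large $j$ we have the following facts.
\begin{enumerate}
\item[(i)] On $\Gamma_t^j$ we have $|y|\le D_0+1$, by convexity and convergence at time $-1$. Hence $\dist(\sigma x,K_t^j)\le|\sigma x-x|\le D_1$ for $x\in\Gamma^j_t$.
\item[(ii)] For $x\in\Gamma^j_{-1}$ we have $\dist(\sigma x,K^j_{-1})<\epsilon$, by Step 2.
\item[(iii)] At points of $\partial K^j_t$ within distance $2D_1$ of $\Gamma^j_t$, we have $H\le C_3$, where $C_3$ is independent of $\epsilon$, $R$, $M$, and $j$. This follows from Lemma \ref{curvature}, because $L_{t_1}$ contains all translates along $E$ of a fixed ball.
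\end{enumerate}

We claim that $\dist(\sigma x,K^j_t)<\psi(x,t)$ on $\Gamma^j_t$ for $-1\le t\le t_1$. If not, consider a first time $t$ at which equality holds, say at $x$. Call the common value $d\in(0,D_1]$. Then $t>-1$ by (ii), and $|z|<R$ by (i). Also $x\cdot e>-h$, since $d>0$.

The reflected sets $\sigma K_t^j$ form an $f^\alpha$-flow, and $\sigma$ does not change $z$. We apply Lemma \ref{touch}(1) to this flow at $\sigma x$, with
\[
\varphi(p,t)=\dist(p,K_t^j)-\psi(p,t).
\]
Let $\bar\nu$, $\bar V$, and $\bar\lambda_1\le\dots\le\bar\lambda_n$ be the normal, speed, and principal curvatures of $\partial K^j_t$ at the point nearest to $\sigma x$. The distance function is $C^2$ near $(\sigma x,t)$. Its time derivative is $\bar V$ and its gradient is $\bar\nu$. Its Hessian vanishes on $\bar\nu$ and has eigenvalues $\bar\lambda_i/(1+d\bar\lambda_i)$ on $\bar\nu^\perp$. Moreover,
\[
\psi_t=Md,\qquad|D\psi|\le\gamma d\le\tfrac14,\qquad|D^2\psi|\le d .
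\]
In particular $D\varphi\ne0$. In the following, $C$ may depend on $C_3$ and $D_1$, but not on $\epsilon$, $M$, or $j$.

Let $\nu^*$, $V^*$, and $\lambda_i^*$ be the corresponding quantities of the reflected flow at $\sigma x$. We have $|\nu^*-\bar\nu|\le Cd$ and $||D\varphi|-1|\le Cd$. So Lemma \ref{touch}(1), the bound (iii), and the min-max principle give $\lambda_i^*\ge\max\{\bar\lambda_i-Cd,0\}$ for each $i$. The function $f^\alpha$ is nondecreasing, and it is Lipschitz on bounded sets because $\alpha\ge1$. Hence $V^*\ge\bar V-Cd$, and
\[
\bar V-Md=\varphi_t\ge V^*|D\varphi|\ge\bar V-Cd .
\]
Choosing $M>C$ gives a contradiction, which proves the claim.

Now apply the claim at time $t_1$ to points of $K^j_{t_1}$ converging to the origin. Letting $j\to\infty$ gives $\dist(-2he,L_{t_1})\le\epsilon e^M$. Since $\epsilon$ is arbitrary, $-2he\in L_{t_1}$.

\textit{Step 4: Conclusion.} Every $L_t$ contains the origin and the points $-2he$, where $e$ ranges over a fixed neighborhood of $e_N$ in the unit sphere of $E^\perp$. It is also convex and invariant under $E$. So all the $L_t$ contain a common ball, contradicting (c).
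\end{proof}

We can now show, for all $\alpha>\frac12$, that a point which has barely moved keeps a ball close to it.

\begin{proposition}\label{key}
Let $\alpha>\frac12$. There exists $\delta=\delta(n,\alpha,f)>0$ with the following property. Let $K_t$ be an $f^\alpha$-flow that does not sweep out a slab. Let $x\in K_t$, let $r>0$, and let $e$ be a unit vector. If
\[
K_{t-r^{1+\alpha}}\subset\{p:\langle p-x,e\rangle\le\delta r\},
\]
then $K_t\cap B_r(x)$ contains a ball of radius $\delta r$.
\end{proposition}
\begin{proof}
Normalize so that $x=0$, $t=0$, $r=1$, and $e=e_N$. Suppose there are counterexamples $K^j$ with $\delta_j\to0$. Pass to a subsequence such that $K^j_t\to L_t$ for all rational $t\in[-1,0]$. Then $L_0$ has empty interior. For $\alpha\le1$ this contradicts Lemma \ref{halfspace}. For $\alpha>1$, the family $\{L_t\}_{t<0}$ satisfies (a) by hypothesis, (b) by Corollary \ref{thick}, and (c) by \eqref{balls}. This contradicts Lemma \ref{reflection}.
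\end{proof}

\begin{theorem}\label{growth}
Let $\alpha>\frac12$, and let $K_t$ be a nonstationary $f^\alpha$-flow that does not sweep out a slab. If $x\in K_0$, then $K_t$ contains the ball of radius $\delta|t|^{1/(1+\alpha)}$ about $x$ for all sufficiently negative $t$. In particular, $\Omega=\R^N$.
\end{theorem}
\begin{proof}
Otherwise the hypothesis of Proposition \ref{key} holds at $(x,0)$ for a sequence of scales $r_j\to\infty$. So $K_0\cap B_{r_j}(x)$ contains a ball of radius $\delta r_j$, and this ball lies in every $K_t$. Lemma \ref{curvature} gives $H\le C/r_j$ at any fixed point of any $\partial K_t$, once $j$ is large. Hence $H\equiv0$, and the flow is stationary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use Theorem \ref{small} for $\alpha\le\frac12$ and Theorem \ref{growth} for $\alpha>\frac12$. The statement for $\alpha>1$ and $H>0$ then follows from Proposition \ref{flat}.
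\end{proof}

\section{Noncollapsing}

\begin{proof}[Proof of Theorem \ref{noncollapsing}]
Assume (1), and fix $x\in\partial K_t$. The convex set $\K$ lies on one side of its tangent plane at $(x,t)$. This means that
\[
K_s\subset\{p:\langle p-x,\nu(x,t)\rangle\le(t-s)V(x,t)\}\qquad\text{for all }s<t .
\]
Since $\Omega=\R^N$, we must have $V(x,t)>0$. Define $r$ by $r^\alpha V(x,t)=\delta$, so that $r$ is comparable to $1/H(x,t)$. Taking $s=t-r^{1+\alpha}$ shows that Proposition \ref{key} applies. So $K_t\cap B_r(x)$ contains a ball of radius $\delta r$. By Lemma \ref{curvature}, $x$ lies on the boundary of a ball of radius $cr$ in $K_t$. This proves (3), which implies (2).

Assume (2). The flow is not stationary, so by Theorem \ref{main} it suffices to rule out a slab. In a slab of width $W$, noncollapsing gives $H\ge2\kappa'/W$ everywhere. Then $V$ has a positive lower bound. Take the slab to be horizontal. By \eqref{graph}, the top of $K_t$ over an interior point of $P_0$ rises at least linearly as $t\to-\infty$, which is impossible.
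\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Recall that $f$ is inverse-concave if $1/f(\lambda_1^{-1},\dots,\lambda_n^{-1})$ is concave on the positive cone. For such $f$, the Harnack inequality of Andrews \cite{And94} states that, on a closed solution with positive principal curvatures defined for $t\ge t_0$,
\[
\partial_tV+\frac{\alpha}{1+\alpha}\,\frac{V}{t-t_0}\ge0,
\]
where the derivative is taken with the normal direction fixed. Letting $t_0\to-\infty$ gives $\partial_tV\ge0$. The support function of $K_t$ has time derivative $-V$, so it is concave in $t$. Hence the track is convex. Since $H>0$ and $\alpha>1$, Theorem \ref{main} gives $\Omega=\R^N$. Theorem \ref{noncollapsing} completes the proof.
\end{proof}

\section{Appendix}

We give the examples showing that the ranges of $\alpha$ above are sharp. They are curves in the plane. Taking products with $\R^{n-1}$ gives examples in every dimension. On such a product, $f$ is a constant multiple of $H$, and the constant can be removed by rescaling time.

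\textit{Translators.} These examples are classical; see \cite{Che, BCN}. Consider the convex arc whose curvature is $k=(\sin\theta)^{1/\alpha}$, as a function of the tangent angle $\theta\in(0,\pi)$. Translation at unit speed along its axis has normal speed $\sin\theta=k^\alpha$. The arc has finite length exactly when $\alpha>1$. In that case we attach two parallel half-lines, which gives a complete $C^2$ curve. The width of the curve is
\[
\int_0^\pi(\sin\theta)^{1-1/\alpha}\,d\theta,
\]
which is finite exactly when $\alpha>\frac12$. So slabs occur for every $\alpha>\frac12$.

For $\alpha\le\frac12$ the translator sweeps out the plane and has convex track. Consider the point with a small angle $\theta$. The chord through it perpendicular to the axis has length $O(\theta^{2-1/\alpha})$, or $O(|\log\theta|)$ if $\alpha=\frac12$. An inscribed disc of radius $\rho$ tangent at this point contains a segment of the chord of length $2\rho\cos\theta$. Hence $\rho k\to0$ as $\theta\to0$. So Theorem \ref{noncollapsing} fails for every $\alpha\le\frac12$.

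\textit{A flow that sweeps out a half-plane.} Let $\alpha>1$ and $p=2\alpha/(\alpha-1)>2$. Choose a compact convex set $K\subset\R^2$ whose boundary is the graph $x_2=-|x_1|^p$ near the origin, and is smooth with positive curvature $k$ elsewhere. Near the origin,
\[
\langle x,\nu\rangle\sim(p-1)|x_1|^p,\qquad k\sim p(p-1)|x_1|^{p-2}.
\]
Since $(p-2)\alpha=p$, the ratio $\gamma=\langle x,\nu\rangle/k^\alpha$ extends to a positive continuous function of $\nu$. The sets
\[
K_t=\big(1-(1+\alpha)t\big)^{1/(1+\alpha)}K,\qquad t\le0,
\]
move with speed $V=\gamma(\nu)H^\alpha$, so they satisfy $(\ast)$. They sweep out the half-plane $\{x_2<0\}$. This proves the last statement of Theorem \ref{robust}, and shows that isotropy cannot be dropped from Lemma \ref{reflection}.

\end{document}
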